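\documentclass[10pt]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\hs}{\mathscr{H}}
\newcommand{\fam}{\mathscr{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\begin{document}
\onecolumn
\title{On the complexity of minimum-time average consensus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a connected undirected network in which every node holds one number. In each step, a node replaces its number by a linear combination of its own number and those of its neighbors. The weights are designed in advance and may change from step to step. The least number of steps in which all the nodes can obtain the exact average is called the {\it consensus number} of the network. It lies between the diameter $D$ and $2D$, and Hendrickx, Jungers, Olshevsky and Vankeerberghen asked whether it can be computed efficiently. We show that it cannot, unless $\mathrm{P}=\mathrm{NP}$. Deciding whether two steps suffice is complete for the existential theory of the reals, and the optimal weights can be forced to have arbitrarily high algebraic degree. We further show that the consensus number is NP-hard to approximate within any factor less than $3/2$, even for networks of maximum degree three and polynomially large diameter. If only a given subset of the nodes has to compute its average, the hardness extends to every factor less than $2$, which matches the simple gather-and-distribute scheme.
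\end{abstract}

\begin{IEEEkeywords}
Average consensus, function computation, sum-networks, matrix factorization, hardness of approximation
\end{IEEEkeywords}

\section{Introduction}
Averaging by local linear updates is a basic tool of distributed estimation and optimization. With suitable constant weights, the values at the nodes converge to the average, and the weights can be tuned for fast convergence~\cite{xiao}. If the weights vary with time, the exact average can be reached after finitely many steps on every connected graph~\cite{ko,georgopoulos}.

In this paper, we study how hard it is to find the least number of such steps for a given graph. Exact computation of a sum or an average has been examined in several models, of which the following are the nearest to ours.

\begin{enumerate}
\item {\bf Constant weights with memory:} A node which stores its past values can recover the average from finitely many of them~\cite{sundaram}.

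\item {\bf Designed topologies:} When the links may be chosen afresh in each step, the aim is to write the all-ones matrix as a product of a few sparse matrices~\cite{jiang}.

\item {\bf Sum-networks:} In network coding, the terminals of a directed acyclic network want the sum of the source symbols. Connectivity between all the sources and terminals is not enough for this~\cite{rdk,langberg}, and solvability can encode polynomial equations~\cite{raidey}.

\item {\bf Time-varying weights on a given graph:} Here each node stores only its current value, and the all-ones matrix has to be factored into matrices which respect the graph~\cite{ko,georgopoulos,hjov}. Other target matrices are considered in~\cite{kar}. This is our model.
\end{enumerate}

A scheme in the last model, unrolled in time, is a linear code for a sum-network. However, hardness results do not pass directly from sum-networks to consensus. In consensus, the same graph is used in every step and each link works in both directions. Moreover, every node added by a reduction becomes one more source and one more terminal.

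\subsection{Standard definitions and review of known results}
Throughout, $G=(V,E)$ is a connected simple graph with $N\geq 2$ nodes and diameter $D$, and $F$ is a field. The all-ones matrix is denoted by $J$.

\begin{definition}
A matrix $A\in F^{V\times V}$ {\it complies} with $G$ if $A(u,v)=0$ whenever $u$ and $v$ are distinct and non-adjacent. An {\it $m$-step scheme over $F$} is a sequence of compliant matrices $A_1,\ldots,A_m$ with $A_m\cdots A_1=J$. The least such $m$ is denoted by $c_F(G)$. The {\it consensus number} of $G$ is $c(G)=c_{\RR}(G)$.
\end{definition}

Thus a scheme gives every node the sum of the initial values. Over $\RR$, dividing $A_1$ by $N$ gives the average. The identity matrix is compliant, so a scheme can always be made longer.

\begin{definition}
Let $K\subseteq V$. An {\it $m$-step scheme for $K$} is a sequence of $m$ real compliant matrices whose product $A_m\cdots A_1$ has the entry $1$ at all positions in $K\times K$. The least such $m$ is denoted by $c(G,K)$. The largest distance in $G$ between two nodes of $K$ is denoted by $D(K)$.
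\end{definition}

In a scheme for $K$, the nodes outside $K$ act only as relays.

\begin{definition}
The class $\exists\RR$ consists of the problems which reduce in polynomial time to the existential theory of the reals. It contains NP. Deciding whether a system of integer polynomial equations has a real solution is $\exists\RR$-complete~\cite{schaefer}.
\end{definition}

The following is known about these quantities and related problems.

$\bullet$ One can gather the sum at one node along a breadth-first tree and then distribute it~\cite{ko,georgopoulos}. Hence $D\leq c(G)\leq 2D$, and likewise $D(K)\leq c(G,K)\leq 2D(K)$ for $|K|\geq 2$. Both numbers can therefore be approximated within a factor $2$ in polynomial time.

$\bullet$ It was conjectured in~\cite{georgopoulos} that $c(G)=D$ for every graph. Hendrickx, Jungers, Olshevsky and Vankeerberghen~\cite{hjov} proved this for distance-regular graphs, and disproved it in general by a ten-node graph with $D=2$ and $c(G)=3$. They introduced the consensus number and asked whether it can be computed efficiently~\cite[Section 5]{hjov}. We know of no later efficient algorithm or hardness result for this problem.

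$\bullet$ Low-rank matrix completion~\cite{peeters} and factorization with prescribed supports~\cite{le} are NP-hard. In these problems the target matrix is a part of the input. In ours it is always $J$, and all the factors share one symmetric pattern with a free diagonal.

\subsection{Our contribution}
Our results are as follows.

1. We answer the question of~\cite{hjov}. Deciding whether $c(G)\leq 2$ is $\exists\RR$-complete (Theorem~\ref{thm:exact}). The reduction works over all fields at once, and it shows that optimal weights may have to be irrational, of any algebraic degree.

2. We show that the hardness is not confined to small diameter, high degree or exact answers. For graphs of maximum degree three and polynomially large diameter, it is NP-hard to tell whether $c(G)$ is close to $D$ or at least about $3D/2$ (Theorem~\ref{thm:gap}, part A).

3. We determine the approximability of $c(G,K)$. The factor $2$ given by gathering and distributing cannot be improved unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:gap}, part B).

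Three ideas in the proofs come from earlier work. Writing $J$ as a sum of low-rank matrices supported on rectangles is the form of G\'al's characterization of monotone span programs~\cite{gal}. Lemma~\ref{lem:equations} is a von Staudt construction of the kind used in~\cite{mnev}. Lemma~\ref{lem:hitting} rests on a double-counting obstruction: source-terminal pairs served by a single bottleneck fix what it carries, and this conflicts with a pair served by several bottlenecks. That argument underlies the counterexample in~\cite{hjov} and the two-bottleneck obstruction for sum-networks~\cite{rdk,shenvi}. We make it quantitative, so that the rank needed at a bottleneck measures the size of a hitting set.

Section~\ref{sec:notation} defines an intermediate problem and two graphs built from it. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:conclusion} describes what remains open.

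\section{Notation and new definitions}\label{sec:notation}

\begin{definition}
A {\it hub system} $\hs$ consists of
\begin{enumerate}
\item disjoint non-empty finite sets $S$, $T$ and $H$ of {\it sources}, {\it terminals} and {\it hubs};
\item a set $\Gamma(u)\subseteq H$ for each $u$ in $K=S\cup T$;
\item a set of {\it tight} pairs $(s,t)\in S\times T$, each satisfying $\Gamma(s)\cap\Gamma(t)\neq\emptyset$.
\end{enumerate}
We write $S_h=\{s\in S:h\in\Gamma(s)\}$ and $T_h=\{t\in T:h\in\Gamma(t)\}$. The system is {\it proper} if all the sets $\Gamma(u)$, $S_h$ and $T_h$ are non-empty. An ordered pair $(u,v)$ of distinct elements of $K$ is {\it loose} if neither $(u,v)$ nor $(v,u)$ is tight.
\end{definition}

In particular, any two distinct sources form a loose pair, and so do any two distinct terminals.

\begin{definition}
A {\it solution} of $\hs$ over $F$ is a family of matrices $M_h\in F^{S_h\times T_h}$, $h\in H$, such that
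\begin{equation}\label{eq:solution}
\sum_{h\in\Gamma(s)\cap\Gamma(t)}M_h(s,t)=1\qquad\text{for every tight pair }(s,t).
\end{equation}
Its {\it width} is the largest rank of an $M_h$. The least width of a solution is denoted by $\rho_F(\hs)$, and we put $\rho(\hs)=\rho_{\RR}(\hs)$.
\end{definition}

A solution always exists, since every tight pair has a common hub. The rank of $M_h$ should be thought of as the number of values which the hub $h$ must forward. In the first of our two graphs, a hub has time to forward only one value.

\begin{definition}\label{def:short}
The {\it short graph} of $\hs$ has the node set $K\cup R$, where
\[
R=H\cup\{g_{uv}:(u,v)\text{ is loose}\}\cup\{z_S,z_S',z_T,z_T'\}.
\]
The set $R$ is a clique and $K$ is an independent set. Each $u\in K$ is adjacent to the hubs in $\Gamma(u)$. The node $g_{uv}$ is adjacent to $u$ and $v$. The nodes $z_S,z_S'$ are adjacent to all of $S$, and $z_T,z_T'$ to all of $T$. There are no other edges.
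\end{definition}

In the second graph, a hub has time to forward many values. By a {\it tree of depth $d$} we mean a rooted tree in which every node has at most two children and every leaf has depth $d$. Such a tree can have any number of leaves from $1$ to $2^d$.

\begin{definition}\label{def:long}
Let $\hs$ be proper, let $L\geq 1$ and $P\geq 0$ be integers, and put $d=1+\lceil\log_2(2|H|+2|K|)\rceil$. The {\it long graph} $G(\hs,L,P)$ is made of the following parts.
\begin{enumerate}
\item Each $u\in K$ is the root of a tree $Q_u$ of depth $d$. A pendant path of length $P$ joins $u$ to a node $u^*$. If $P=0$, then $u^*=u$.
\item Each $h\in H$ is the root of a tree of depth $d$ and has exactly two children. The subtrees at these children are the {\it $S$-side} and the {\it $T$-side} of $h$.
\item For each $u\in K$ and $h\in\Gamma(u)$, two paths of length $L$, the {\it up-leg} and the {\it down-leg}, join leaves of $Q_u$ to leaves of the tree of $h$. They end in the $S$-side if $u\in S$, and in the $T$-side if $u\in T$.
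\item For each loose pair $(u,v)$, a path of length $2L$, the {\it link} of $(u,v)$, joins a leaf of $Q_u$ to a leaf of $Q_v$.
\end{enumerate}
The trees are disjoint, and the inner nodes of all the paths are new. The numbers of leaves are chosen so that every leaf is an end of exactly one leg or link.
\end{definition}

The value of $d$ allows enough leaves. The long graph has maximum degree at most three, and its size is polynomial in $|H|$, $|K|$, $L$ and $P$.

For a family $\fam$ of non-empty sets, $\tau(\fam)$ denotes the least size of a {\it hitting set}, i.e., of a set which meets every member of $\fam$.

\section{Results}\label{sec:results}
We state the two main theorems first, and then the four lemmas from which they follow.

\begin{theorem}\label{thm:exact}[{\bf Hardness of exact computation}]

A. From any system $\Phi$ of integer polynomial equations, one can construct in polynomial time a graph $G$ of diameter $2$ with the following property. For every field $F$, $c_F(G)=2$ if $\Phi$ has a solution in $F$, and $c_F(G)=3$ otherwise.

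B. Deciding whether $c(G)\leq 2$ is $\exists\RR$-complete, and in particular NP-hard. The same holds for deciding whether $c(G)\leq m$, with $m$ a part of the input.

C. Let $f\in\ZZ[x]$ have a real root. Then there is a graph with $c(G)=2$ such that the weights of every $2$-step real scheme generate a field which contains a root of $f$.
\end{theorem}

For example, $f=x^2-2$ gives a graph which needs two steps with real weights and three steps with rational weights.

\begin{theorem}\label{thm:gap}[{\bf Hardness of approximation}]
There is a constant $\delta>0$ such that the following hold for every $\epsilon\in(0,1/4)$.

A. For graphs of maximum degree at most three with $D\geq N^{\delta}$, it is NP-hard to distinguish between
\[
c(G)\leq(1+\epsilon)D\qquad\text{and}\qquad c(G)\geq(3/2-\epsilon)D.
\]

B. For graphs of maximum degree at most three and sets $K$ with $D(K)\geq N^{\delta}$, it is NP-hard to distinguish between
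\[
c(G,K)\leq(1+\epsilon)D(K)\qquad\text{and}\qquad c(G,K)\geq(2-\epsilon)D(K).
\]
\end{theorem}

So, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm approximates $c(G)$ within a constant factor less than $3/2$, or $c(G,K)$ within a constant factor less than $2$. This remains true if a constant additive error is also allowed.

The first two lemmas concern solutions of width one.

\begin{lemma}\label{lem:equations}
From any system $\Phi$ of integer polynomial equations, one can construct in polynomial time a hub system $\hs$ with three hubs such that, for every field $F$, $\rho_F(\hs)\leq 1$ if and only if $\Phi$ has a solution in $F$.
\end{lemma}

\begin{lemma}\label{lem:short}
The short graph $G$ of a hub system $\hs$ has diameter $2$. For every field $F$, we have $c_F(G)\in\{2,3\}$, and $c_F(G)=2$ if and only if $\rho_F(\hs)\leq 1$.
\end{lemma}

The next lemma is the main step towards Theorem~\ref{thm:gap}. It expresses the hitting number of any set family as a width, up to an error of one.

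\begin{lemma}\label{lem:hitting}
Let $p$ be a prime and let $\fam$ be a non-empty family of subsets of $\ZZ_p$, each of size at least two. In time polynomial in $p$ and $|\fam|$, one can construct a proper hub system $\hs$ with
\[
\tau(\fam)-1\leq\rho(\hs)\leq\tau(\fam)+1.
\]
\end{lemma}

The last lemma turns a gap in width into a gap in time.

\begin{lemma}\label{lem:long}
Let $\hs$ be a proper hub system, and let $G=G(\hs,L,P)$.

A. The distance between any two distinct nodes of $K$ lies between $2L$ and $2L+4d$. Every node is within distance $\max\{P,L+2d\}$ of $K$.

B. $c(G,K)\leq 2L+6d+2\rho(\hs)$.

C. Let $A_1,\ldots,A_m$ be real compliant matrices such that $(A_m\cdots A_1)(t^*,s^*)=1$ for every tight pair $(s,t)$. If $\rho(\hs)>2L$, then $m\geq 2P+4L$.
\end{lemma}

\section{Proofs}\label{sec:proofs}
Theorem~\ref{thm:exact} depends only on Lemmas~\ref{lem:equations} and~\ref{lem:short}. Theorem~\ref{thm:gap} depends on Lemmas~\ref{lem:hitting} and~\ref{lem:long}, and on the two known facts below. Whenever we describe a step of a scheme, the nodes which are not mentioned keep their values.

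\begin{lemma}\cite{bglr,dinur}\label{lem:cover}
For every constant $\gamma>1$, given a family $\fam$ of non-empty subsets of a finite set and an integer $k\geq 1$, it is NP-hard to distinguish between $\tau(\fam)\leq k$ and $\tau(\fam)>\gamma k$.
\end{lemma}

This is the hardness of approximating set cover, with the roles of elements and sets exchanged. The second fact is the gather-and-distribute scheme of~\cite{ko,georgopoulos}, applied to a forest.

\begin{lemma}\label{lem:gather}
If every node of $G$ is within distance $P$ of $K$, then $c(G)\leq 2P+c(G,K)$.
\end{lemma}

{\it Proof:} Take a breadth-first forest rooted at $K$. In step $j=1,\ldots,P$, each node of depth $P-j$ adds the values of its children to its own. The values at $K$ now add up to the total. Run an optimal scheme for $K$, with the columns outside $K$ of its first matrix set to zero. Every node of $K$ then holds the total. Finally, for $j=1,\ldots,P$ in turn, each node of depth $j$ copies the value of its parent. \hfill$\blacksquare$

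\medskip
{\bf Proof of Lemma~\ref{lem:equations}:}

By introducing a variable for each intermediate result in the evaluation of the polynomials, we may assume that every equation of $\Phi$ has one of the forms
\[
x_i=1,\qquad x_i+x_j=x_k,\qquad x_ix_j=x_k.
\]
Here $x=0$ is written as $x+x=x$. This takes polynomial time and preserves solvability in every field.

Let $H=\{0,1,2\}$. A family of matrices of rank at most one has the form $M_h(s,t)=a_h(s)b_h(t)$. Put $a_h(s)=0$ for $h\notin\Gamma(s)$ and $b_h(t)=0$ for $h\notin\Gamma(t)$. Then each source has a vector $a(s)\in F^3$, each terminal has a vector $b(t)\in F^3$, and (\ref{eq:solution}) says that $a(s)\cdot b(t)=1$ for all tight pairs.

For each hub $h$, create a source $e_h$ and a terminal $f_h$ with $\Gamma(e_h)=\Gamma(f_h)=\{h\}$, and make $(e_h,f_h)$ tight. After multiplying $a_h$ by a non-zero scalar and $b_h$ by its inverse, we have $a_h(e_h)=b_h(f_h)=1$. Making $(s,f_h)$ tight now forces $a_h(s)=1$, and making $(e_h,t)$ tight forces $b_h(t)=1$.

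We can therefore describe each further source or terminal $u$ by a pattern in $\{0,1,*\}^3$. An entry $0$ at position $h$ means that $h\notin\Gamma(u)$. An entry $1$ means that $h\in\Gamma(u)$ and the coordinate is forced to be $1$ as above. An entry $*$ means only that $h\in\Gamma(u)$.

For each variable $x_i$, create the following five nodes. The first row defines a field element $\xi_i$. In each later row, the new tight pair holds exactly when the node has the vector shown.
\[
\begin{array}{llll}
\text{node}&\text{pattern}&\text{tight with}&\text{vector}\\ \hline
\text{source }p_i&(1,*,0)&&(1,\xi_i,0)\\
\text{terminal }u_i&(*,1,0)&p_i&(1-\xi_i,1,0)\\
\text{terminal }w_i&(*,1,1)&p_i&(1-\xi_i,1,1)\\
\text{source }q_i&(1,0,*)&w_i&(1,0,\xi_i)\\
\text{terminal }v_i&(*,0,1)&q_i&(1-\xi_i,0,1)
\end{array}
\]

\begin{observation}\label{obs:lines}
Let a source have the vector $(1,X,Y)$. Its inner product with $b(u_i)$ is $1$ if and only if $X=\xi_i$. For $b(v_i)$ the condition is $Y=\xi_i$, and for $b(w_i)$ it is $X+Y=\xi_i$.
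\end{observation}

We now add new nodes for each equation and apply Observation~\ref{obs:lines}.

{\it Case 1: $x_i=1$.} Add a source with pattern $(1,1,0)$, tight with $u_i$. The condition is $\xi_i=1$.

{\it Case 2: $x_i+x_j=x_k$.} Add a source with pattern $(1,*,*)$, tight with $u_i$, $v_j$ and $w_k$. Its vector must be $(1,\xi_i,\xi_j)$, and the remaining condition is $\xi_i+\xi_j=\xi_k$.

{\it Case 3: $x_ix_j=x_k$.} Add a terminal $t$ with pattern $(1,*,1)$, and write its vector as $(1,\alpha,1)$. Add a source with pattern $(1,1,*)$, tight with $v_j$ and $t$. Its vector must be $(1,1,\xi_j)$, and so $\alpha=-\xi_j$. Add a second source with pattern $(1,*,*)$, tight with $u_i$, $v_k$ and $t$. Its vector must be $(1,\xi_i,\xi_k)$, and the remaining condition is $1-\xi_j\xi_i+\xi_k=1$.

Every tight pair has a common hub, so this is a hub system. A solution of width at most one gives a solution $(\xi_i)$ of $\Phi$. Conversely, if $(\xi_i)$ solves $\Phi$, then the vectors displayed above, together with unit vectors for $e_h$ and $f_h$, satisfy all the tight pairs. \hfill$\blacksquare$

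\medskip
{\bf Proof of Lemma~\ref{lem:short}:}

Two distinct nodes of $K$ have a common neighbor. It is a hub if they form a tight pair in some order, and a node $g_{uv}$ otherwise. A node of $K$ is within distance two of every node of $R$, through $z_S$ or $z_T$. Since $K$ is independent and $|K|\geq 2$, the diameter is $2$, and $c_F(G)\geq 2$.

Let $x_u$ be the initial value of $u$, and write $\sigma_U=\sum_{u\in U}x_u$. Three steps always suffice. First, $z_S$ computes $\sigma_S+\sigma_R$ and $z_T$ computes $\sigma_T$. Next, both compute the sum of these two values. Then every other node copies the result from one of them. It remains to show that two steps suffice exactly when $\rho_F(\hs)\leq 1$.

{\bf Sufficiency:}
Take a solution of width at most one, and write $M_h(s,t)=w_h(s)w_h(t)$, where $w_h:K\to F$ vanishes outside $S_h\cup T_h$. Put
\[
W(u,v)=\sum_{h\in H}w_h(u)w_h(v).
\]
This matrix is symmetric, so $W(u,v)=1$ whenever $(u,v)$ or $(v,u)$ is tight.

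In the first step, the hub $h$ computes $\sum_u w_h(u)x_u$ and the node $g_{uv}$ copies $x_u$. The nodes $z_S$ and $z_T$ compute $\sigma_S$ and $\sigma_T$ respectively. Both $z_S'$ and $z_T'$ compute $\sigma_R$.

In the second step, each node of $R$ computes the sum of the values of $z_S$, $z_T$ and $z_S'$, which is the total. A node $v\in K$ combines the values of its hubs with the weights $w_h(v)$, and so obtains $\sum_{u\in K}W(u,v)x_u$. In the same step it adds
\begin{enumerate}
\item $(1-W(u,v))x_u$, from $g_{uv}$, for every loose pair $(u,v)$;
\item $(1-W(v,v))x_v$, from its own value;
\item $\sigma_R$, from $z_S'$ or $z_T'$.
\end{enumerate}
Every initial value now has the coefficient $1$.

{\bf Necessity:}
Let $A_2A_1=J$ and let $(s,t)$ be tight. The nodes $s$ and $t$ are non-adjacent, and their common neighbors are exactly the hubs in $\Gamma(s)\cap\Gamma(t)$. Hence
\[
1=(A_2A_1)(t,s)=\sum_{h\in\Gamma(s)\cap\Gamma(t)}A_2(t,h)A_1(h,s).
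\]
So $M_h(s,t)=A_1(h,s)A_2(t,h)$ defines a solution of width at most one. \hfill$\blacksquare$

\medskip
{\bf Proof of Lemma~\ref{lem:hitting}:}

Write $\tau=\tau(\fam)$. The hubs are the $p^2$ points of the affine plane $\ZZ_p^2$. By a {\it line} we mean one of the $p^2$ sets
\[
\ell=\{(a,\mu a+b):a\in\ZZ_p\},\qquad \mu,b\in\ZZ_p.
\]
On this line, give the point $h=(a,\mu a+b)$ the label $\lambda_\ell(h)=a+\mu$.

\begin{observation}\label{obs:plane}
(i) Each $\lambda_\ell$ is a bijection from $\ell$ to $\ZZ_p$.

(ii) Two distinct lines have at most one common point.

(iii) For each point $h$ and each $i\in\ZZ_p$, exactly one line $\ell$ through $h$ has $\lambda_\ell(h)=i$. Indeed, if $h$ has the first coordinate $a$, this is the line through $h$ of slope $i-a$.
\end{observation}

For each line $\ell$, create a source $s_\ell$. For each line $\ell$ and each $C\in\fam$, create a terminal $t_{\ell,C}$. Put
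\[
\Gamma(s_\ell)=\ell,\qquad \Gamma(t_{\ell,C})=\{h\in\ell:\lambda_\ell(h)\in C\}.
\]
Declare every source-terminal pair with a common hub to be tight. The system is proper by Observation~\ref{obs:plane}(i) and (iii). By Observation~\ref{obs:plane}(i) and (ii), the conditions (\ref{eq:solution}) are of two kinds:
\begin{align}
M_h(s_{\ell'},t_{\ell,C})&=1&&\text{if }\ell'\neq\ell\text{ and }h\in\ell'\cap\Gamma(t_{\ell,C}),\label{eq:cross}\\
\sum_{h\in\Gamma(t_{\ell,C})}M_h(s_\ell,t_{\ell,C})&=1&&\text{for all }\ell\text{ and }C.\label{eq:own}
\end{align}
The sum in (\ref{eq:own}) has $|C|\geq 2$ terms.

{\it Part 1: $\rho(\hs)\leq\tau+1$.}

Let $X$ be a hitting set of size $\tau$, and choose $x(C)\in X\cap C$ for each $C\in\fam$. Put
\[
M_h(s_\ell,t_{\ell,C})=2-|C|\qquad\text{if }h\in\ell\text{ and }\lambda_\ell(h)=x(C),
\]
and let all the other entries of every $M_h$ be $1$. Then (\ref{eq:cross}) holds, and the sum in (\ref{eq:own}) equals $(|C|-1)+(2-|C|)=1$.

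The matrix $M_h$ can differ from the all-ones matrix only in the rows $s_\ell$ with $\lambda_\ell(h)\in X$. By Observation~\ref{obs:plane}(iii), there are $\tau$ such rows. So its rank is at most $\tau+1$.

{\it Part 2: $\rho(\hs)\geq\tau-1$.}

Take any real solution. Say that a line $\ell$ {\it deviates} at a point $h\in\ell$ if, for some $C\in\fam$, we have $h\in\Gamma(t_{\ell,C})$ and $M_h(s_\ell,t_{\ell,C})\neq 1$.

Fix $\ell$. For each $C$, the terms in (\ref{eq:own}) cannot all be $1$, since there are at least two of them. So $\ell$ deviates at a point whose label is in $C$. The labels of the points at which $\ell$ deviates therefore form a hitting set, and there are at least $\tau$ such points.

There are as many lines as points. Hence there is a point $h$ at which $\tau$ distinct lines $\ell_1,\ldots,\ell_\tau$ deviate. For each $i$, choose $t_i=t_{\ell_i,C_i}\in T_h$ with $M_h(s_{\ell_i},t_i)\neq 1$. Let $B$ be the submatrix of $M_h$ with the rows $s_{\ell_1},\ldots,s_{\ell_\tau}$ and the columns $t_1,\ldots,t_\tau$.

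By (\ref{eq:cross}), every off-diagonal entry of $B$ is $1$. So $B-J$ is a diagonal matrix with a non-zero diagonal, and it has rank $\tau$. Thus $B$, and hence $M_h$, has rank at least $\tau-1$. \hfill$\blacksquare$

\medskip
{\bf Proof of Lemma~\ref{lem:long}:}

We begin with the distances in $G$.

\begin{observation}\label{obs:dist}
(i) For distinct $u,v\in K$, every path from $Q_u$ to $Q_v$ has length at least $2L$, since it contains a link or at least two legs.

(ii) The distance from $u^*$ to any hub $h$ is at least $P+L$. If $h\notin\Gamma(u)$, it is at least $P+3L$. Indeed, a path from $u^*$ first runs along the pendant path. It enters the tree of $h$ by a leg from some $Q_v$ with $h\in\Gamma(v)$, and (i) applies if $v\neq u$.

(iii) If $(s,t)$ is tight, every path from $s^*$ to $t^*$ which avoids $H$ has length at least $2P+4L$.
\end{observation}

To see (iii), follow the path from its last node in $Q_s$ to the next node which lies in some tree $Q_w$. This section is either a link, or two legs joined inside one side of a hub. In the first case, $(s,w)$ is loose. In the second case that side is an $S$-side, so $w\in S$. In both cases $w\notin\{s,t\}$. Now apply (i) to the pairs $s,w$ and $w,t$, and add the two pendant paths.

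{\it Proof of part A:}
The lower bound is Observation~\ref{obs:dist}(i). Two distinct nodes of $K$ are joined either through a link, by a path of length $2L+2d$, or through a common hub, by a path of length $2L+4d$.

Each node of a tree $Q_u$, of a leg or of a link is within distance $L+d$ of $K$. Each node of the tree of a hub is within distance $d$ of an end of a leg. The nodes of the pendant paths are within distance $P$ of $K$.

{\it Proof of part B:}
Write $\rho=\rho(\hs)$. Take a solution of width $\rho$, and write
\[
M_h(s,t)=\sum_{j=1}^{\rho}a_{hj}(s)b_{hj}(t).
\]
Let $y_u$ be the initial value of $u\in K$. The node $u$ keeps this value until the last step. The scheme has five stages.

{\it Stage 1 ($d$ steps).} The value $y_u$ is copied down to all the leaves of $Q_u$.

{\it Stage 2 ($L$ steps).} The value $y_u$ travels along each up-leg of $u$ to a leaf in the tree of a hub. That leaf keeps it throughout Stage 3.

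{\it Stage 3 ($2\rho+4d$ steps).} This stage has two halves of $\rho+2d$ steps each, and all the hubs work in parallel. We number the steps of the first half from $1$, and describe it for a hub $h$.
\begin{enumerate}
\item In step $j\leq\rho$, each node of depth $d-1$ in the $S$-side computes $\sum a_{hj}(s)y_s$. The sum is over those of its children which are ends of up-legs, with $s$ the source of the leg.
\item In every step, each node of smaller depth in the $S$-side takes the sum of its children. The node $h$ copies its child in the $S$-side, and each non-leaf node of the $T$-side copies its parent.
\item The end of the down-leg of $t\in T_h$ in the $T$-side sets its value to zero in step $1$. In step $j+2d-1$, for $j=1,\ldots,\rho$, it adds $b_{hj}(t)$ times the value of its parent.
\end{enumerate}
The hub $h$ holds $\sum_{s\in S_h}a_{hj}(s)y_s$ after step $j+d-1$. The nodes of depth $d-1$ in the $T$-side hold this value after step $j+2d-2$. So, after the first half, the end of the down-leg of $t$ holds $\sum_{s\in S_h}M_h(s,t)y_s$.

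The second half is the same with $S$ and $T$, and $a$ and $b$, interchanged. After it, the end of the down-leg of $s\in S_h$ holds $\sum_{t\in T_h}M_h(s,t)y_t$.

{\it Stage 4 ($L$ steps).} These values travel along the down-legs to the leaves of the trees $Q_v$.

Stages 2 to 4 last for more than $2L$ steps and use no node of a link. During them, the link of each loose pair $(u,v)$ carries $y_u$ to its end in $Q_v$.

{\it Stage 5 ($d$ steps).} For $s\in S$ and $t\in T$, put
\[
W(s,t)=W(t,s)=\sum_{h\in\Gamma(s)\cap\Gamma(t)}M_h(s,t),
\]
and put $W=0$ on $S\times S$ and $T\times T$. The ends of the down-legs in $Q_v$ hold values which add up to $\sum_{u\in K}W(u,v)y_u$.

A weighted sum of the leaves of $Q_v$ is now passed up to $v$. The ends of the down-legs have the weight $1$. The end of the link of $(u,v)$ has the weight $1-W(u,v)$. All the other leaves have the weight $0$. In the last step, $v$ also adds its own value $y_v$.

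If $u\neq v$ and $(u,v)$ is not loose, then $W(u,v)=1$ by (\ref{eq:solution}). So every $v\in K$ ends with $\sum_{u\in K}y_u$. The five stages take $2L+6d+2\rho$ steps in all.

{\it Proof of part C:}
Suppose that $m<2P+4L$. We construct a solution of width at most $2L$.

Call a sequence of nodes $x_i,x_{i+1},\ldots,x_j$, with $0\leq i\leq j\leq m$, a {\it walk from time $i$ to time $j$} if consecutive nodes are equal or adjacent. Its weight is $\prod_{r=i+1}^{j}A_r(x_r,x_{r-1})$. The entry $(A_m\cdots A_1)(t^*,s^*)$ is the total weight of the walks from $s^*$ at time $0$ to $t^*$ at time $m$.

Let $\alpha_{h,i}(s)$ be the total weight of the walks from $s^*$ at time $0$ to $h$ at time $i$ which do not visit $H$ before time $i$. Let $\beta_{h,i}(t)$ be the total weight of all the walks from $h$ at time $i$ to $t^*$ at time $m$.

Let $(s,t)$ be tight. By Observation~\ref{obs:dist}(iii), every walk from $s^*$ at time $0$ to $t^*$ at time $m$ visits $H$. Splitting each walk at its first visit gives
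\begin{equation}\label{eq:split}
1=\sum_{h\in H}\sum_{i=0}^{m}\alpha_{h,i}(s)\beta_{h,i}(t).
\end{equation}
By Observation~\ref{obs:dist}(ii), a non-zero term has $i\geq P+L$ and $m-i\geq P+L$. If $h\notin\Gamma(s)\cap\Gamma(t)$, one of these bounds improves to $P+3L$. This would give $m\geq 2P+4L$. So only the hubs in $\Gamma(s)\cap\Gamma(t)$ contribute to (\ref{eq:split}). Hence the matrices
\[
M_h(s,t)=\sum_{i=P+L}^{m-P-L}\alpha_{h,i}(s)\beta_{h,i}(t),\qquad s\in S_h,\ t\in T_h,
\]
form a solution. The index $i$ takes at most $2L$ values, so each $M_h$ has rank at most $2L$. This contradicts $\rho(\hs)>2L$. \hfill$\blacksquare$

\medskip
{\bf Proof of Theorem~\ref{thm:exact}:}

For part A, take the short graph of the hub system of Lemma~\ref{lem:equations}, and apply Lemma~\ref{lem:short}.

The hardness in part B is the case $F=\RR$ of part A. For membership in $\exists\RR$, note that $c(G)\leq m$ always holds if $m\geq 2N$. For smaller $m$, take the entries of the matrices $A_i$ and of their partial products as unknowns. The condition $A_m\cdots A_1=J$ then becomes a system of polynomially many equations of degree at most two.

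For part C, apply part A to the equation $f(x)=0$. Since $f$ has a real root, $c(G)=2$. A $2$-step real scheme is also a scheme over the field generated by its weights. By part A, this field contains a root of $f$. \hfill$\blacksquare$

\medskip
{\bf Proof of Theorem~\ref{thm:gap}:}

Put $\Lambda=\lceil 5/\epsilon\rceil$. Start with an instance $(\fam_0,k_0)$ of Lemma~\ref{lem:cover} for $\gamma=2\Lambda+1$. Let $n$ be the number of its elements and sets together. We may assume that $\fam_0$ is non-empty, that $k_0\leq n$, and that $n$ exceeds any fixed constant.

Replace each element by two copies, both belonging to the same sets. This does not change the hitting number, and every set now has size at least two. Let $\fam$ be the union of $n$ copies of the resulting family on disjoint ground sets, and put $k=nk_0$. Then $\tau(\fam)=n\tau(\fam_0)$. Identify the ground set with a subset of $\ZZ_p$, for a prime $p$ with $2n^2\leq p\leq 4n^2$.

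Let $\hs$ be the hub system of Lemma~\ref{lem:hitting}, and put $L=\Lambda k$. The system has $O(n^6)$ sources, terminals and hubs. So $d=O(\log n)$, and $d\leq n\leq k$ for large $n$. By Lemma~\ref{lem:hitting}, the two possibilities become the following.

{\it Case 1: $\tau(\fam_0)\leq k_0$.} Then $\rho(\hs)\leq k+1\leq 2k$. By Lemma~\ref{lem:long}(B), for any $P$,
\begin{equation}\label{eq:yes}
c(G(\hs,L,P),K)\leq 2L+10k.
\end{equation}

{\it Case 2: $\tau(\fam_0)>\gamma k_0$.} Then $\tau(\fam)\geq 2L+k+1$, and so $\rho(\hs)>2L$.

{\it Proof of part A:}
Take $P=L+2d$ and $G=G(\hs,L,P)$. By Lemma~\ref{lem:long}(A), every node is within distance $P$ of $K$. The same lemma shows that any two nodes $s^*,t^*$ are at distance at least $2P+2L$, and that $D\leq 2P+2L+4d$. Hence
\[
4L\leq D\leq 4L+8k.
\]
In Case 1, Lemma~\ref{lem:gather} and (\ref{eq:yes}) give
\[
c(G)\leq 2P+2L+10k\leq 4L+14k\leq\Big(1+\frac{7}{2\Lambda}\Big)D\leq(1+\epsilon)D.
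\]
In Case 2, every scheme satisfies the hypothesis of Lemma~\ref{lem:long}(C). Therefore
\[
c(G)\geq 2P+4L\geq 6L\geq\frac{3D/2}{1+2/\Lambda}\geq(3/2-\epsilon)D.
\]

{\it Proof of part B:}
Take $P=0$ and $G=G(\hs,L,0)$. By Lemma~\ref{lem:long}(A), $2L\leq D(K)\leq 2L+4k$. In Case 1, (\ref{eq:yes}) gives
\[
c(G,K)\leq\Big(1+\frac{5}{\Lambda}\Big)D(K)\leq(1+\epsilon)D(K).
\]
In Case 2, since $u^*=u$ for all $u\in K$, Lemma~\ref{lem:long}(C) applies to every scheme for $K$. Therefore
\[
c(G,K)\geq 4L\geq\frac{2D(K)}{1+2/\Lambda}\geq(2-\epsilon)D(K).
\]

In both parts, $G$ has maximum degree at most three and is constructed in polynomial time. Since $L\leq\Lambda n^2$, we have $N\leq n^{b}$ for large $n$, where $b$ is an absolute constant. Also, $D\geq D(K)\geq 2L\geq n$. So we can take $\delta=1/b$. \hfill$\blacksquare$

\section{Conclusion}\label{sec:conclusion}
We showed that computing the consensus number is exactly as hard as deciding real solvability of polynomial equations, and that approximating it within a factor less than $3/2$ is NP-hard. In particular, unless $\mathrm{P}=\mathrm{NP}$, no efficiently computable graph invariant determines it, even approximately within such a factor. For consensus among a given subset of the nodes, the factor $2$ of the gather-and-distribute scheme is the exact threshold.

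We have not found the threshold for $c(G)$ itself, which lies between $3/2$ and $2$ if $\mathrm{P}\neq\mathrm{NP}$. The loss in our reduction comes from the pendant paths, which give the relays time to deliver their own values. Our fast schemes also use negative weights, so the corresponding questions for non-negative matrices are not answered here.

\end{document}
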